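% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\NoBlackBoxes
\vsize=8.9truein
\hsize=6.0truein

\def\rann{\operatorname{r\text{-}ann}}
\def\C{{\Cal C}}

\def\Am{{\bf 1}}
\def\Ba{{\bf 2}}
\def\GS{{\bf 3}}
\def\Ka{{\bf 4}}
\def\KM{{\bf 5}}
\def\La{{\bf 6}}
\def\NV{{\bf 7}}

\topmatter
\title A Short Proof of the Graded Goldie Theorem \endtitle

\abstract The theorem of Goodearl and Stafford on gr-prime Goldie rings
graded by abelian groups is derived directly from a single maximal
annihilator, with no use of nil ideals, singular ideals or uniform
modules. \endabstract
\endtopmatter

\document

\head Introduction\endhead

Goldie's Theorem does not pass automatically to group-graded rings. To
keep the grading one inverts only homogeneous elements, whereas the
regular element given by the classical argument is a sum of terms whose
degrees may differ. For gr-semiprime rings this obstruction is real, even
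when the group is $\Bbb Z$. Goodearl and Stafford \cite{\GS, Theorem~1}
overcame it for gr-prime rings graded by abelian groups. Bazhenov
\cite{\Ba} extended their result to groups with finite commutator
subgroup, and Kanunnikov \cite{\Ka, Theorem~2} determined exactly the
groups for which it holds.

The proof in \cite{\GS}, which is also the basis of \cite{\Ka}, rests on
three preliminary results: nonzero graded right ideals contain
non-nilpotent homogeneous elements; the gr-singular ideal vanishes; and
homogeneous generators of gr-uniform right ideals have maximal
annihilators (see \cite{\GS, Lemmas~2 and~3}). One then selects gr-uniform
elements, links them into a non-nilpotent word, and adds up cyclic
rearrangements of that word. This note gives a proof that needs neither
the three results nor the linking word. One short cancellation lemma
takes their place, and the regular element is obtained by clearing
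denominators. The passage to the ring of fractions, which \cite{\GS}
omits, is included, and is arranged so that it too avoids the singular
ideal.

Several ingredients are borrowed. Working with a maximal annihilator in a
prime ring is an old device (see \cite{\KM}, for example), and the
pairing of a right ideal with a left ideal is in the spirit of Amitsur's
approach to Goldie's Theorem through Morita contexts \cite{\Am}. The
triangular selection below and the Ore and chain arguments adapt the
classical ones. The idea of equalizing degrees by using the same factors
in different orders comes from \cite{\GS}.

\head The Graded Goldie Theorem\endhead

Rings have an identity and are graded by a group $G$, written
multiplicatively. A graded ring $R$ is {\it gr-prime\/} if $R\ne0$ and
products of nonzero graded ideals are nonzero. Thus
$$\text{for nonzero homogeneous $a,b\in R$, there is a homogeneous $s\in R$
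with $asb\ne0$.}\tag$*$ $$
The ring is {\it right gr-Goldie\/} if it has the ascending chain
condition on graded right annihilators and contains no infinite direct
sum of nonzero graded right ideals. Given graded right ideals
$A\subseteq B$, call $A$ {\it gr-essential in\/} $B$ if it has nonzero
intersection with each nonzero graded right ideal contained in $B$. When
$B$ is not mentioned, $B=R$.

Here is the result to be proved.

\proclaim{Theorem 1 (Goodearl--Stafford)} Suppose that $R$ is a gr-prime,
right gr-Goldie ring graded by an abelian group $G$. Then the homogeneous
regular elements of $R$ form a right denominator set, and the resulting
graded ring of fractions is gr-simple and gr-artinian. \endproclaim

As usual, the descending chain condition is checked for graded right
ideals. For a gr-simple ring the side is immaterial, by the graded
Wedderburn--Artin Theorem \cite{\NV, \S2.10}.

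The only outside result in the proof is Ore's construction
\cite{\La, Theorem~10.6}, in the following form. Let $\C\subseteq R$ be
multiplicatively closed, with $1\in\C$ and $0\notin\C$. Suppose that
$\rann(c)=0$ and $a\C\cap cR\ne\emptyset$ for all $c\in\C$ and $a\in R$.
Then there is a ring homomorphism $\phi\colon R\to Q$ such that $\phi(\C)$
consists of units, every element of $Q$ has the form
$\phi(a)\phi(c)^{-1}$, and
$\ker\phi=\{a\in R\mid ac=0\text{ for some }c\in\C\}$.

For the rest of this section, $R$ and $G$ are as in Theorem~1.

\proclaim{Lemma 2} There is a nonzero homogeneous $u\in R$ such that left
multiplication by any nonzero homogeneous $p\in Ru$ is injective on $uR$.
\endproclaim

\demo{Proof} Among the nonzero homogeneous elements of $R$, choose $v$
with $\rann(v)$ maximal. Every nonzero homogeneous element of $Rv$ then
has right annihilator equal to $\rann(v)$. Take a homogeneous $s$ with
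$vsv\ne0$, and put $u=sv$. For $p$ as in the statement,
$\rann(p)=\rann(v)=\rann(vu)$, and so
$$pux=0\implies vux=0\implies vx=0\implies ux=0
\qquad(x\in R).\qed$$
\enddemo

The next proof produces homogeneous elements $p_i,q_i$ with nonzero
products $z_i=q_ip_i$. As a guide to it, note that each term of the
formal sum $\sum p_iz_i^{-1}q_i$ has trivial degree. The required element
comes from clearing the denominators in this sum.

\proclaim{Theorem 3} Each gr-essential right ideal $I$ of $R$ contains a
homogeneous element $c$ with $\rann(c)=0$. \endproclaim

\demo{Proof} Fix $u$ as in Lemma~2. Consider finite lists, possibly empty,
of pairs of homogeneous elements $p_i\in I\cap Ru$ and $q_i\in uR$ such
that
$$z_i=q_ip_i\ne0\quad\text{for all }i,\qquad\qquad
q_ip_j=0\quad\text{for }i<j.$$
Since $z_i\in uR\cap Ru$, left multiplication by $z_i$ maps $uR$
injectively into itself. It follows that, for $y_i\in uR$,
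$$\sum_i p_iy_i=0\implies y_i=0\text{ for all }i.\tag1$$
Indeed, if $j$ is the least index with $y_j\ne0$, then
$q_j\sum_i p_iy_i=z_jy_j\ne0$. So the graded right ideals $p_iuR$ are
nonzero and their sum is direct. As $R$ contains no infinite direct sum
of this kind, some list $(p_1,q_1),\dots,(p_n,q_n)$ cannot be extended.

For this list, $\bigcap_i\rann(q_i)=0$. Otherwise the intersection
contains a nonzero homogeneous $a\in I$. Applying $(*)$ twice gives
homogeneous $s,t$ with $(ut)(asu)\ne0$, and the pair $(asu,ut)$ extends
the list.

Now let $w_i$ be the product of the $z_j$ with $j\ne i$ (so $w_1=1$ if
$n=1$), and set
$$c=p_1w_1q_1+\dots+p_nw_nq_n\in I.$$
Because $G$ is abelian, every summand has degree $\prod_j\deg z_j$, so $c$
is homogeneous. If $cx=0$, then (1) gives $w_iq_ix=0$ for all $i$. Since
$w_i$ acts injectively on $uR$, each $q_ix=0$, and hence $x=0$.
\qed\enddemo

\demo{Proof of Theorem~1} Let $\C$ be the set of homogeneous $c\in R$
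with $\rann(c)=0$. It is multiplicatively closed, and contains $1$ but
not $0$. Theorem~3 will be applied in two forms:
$$\gather
\text{every nonzero graded ideal of $R$ meets $\C$;}\tag2\\
\text{if $A$ is gr-essential in $B$ and $b\in B$, then $bc\in A$ for some
$c\in\C$.}\tag3
\endgather$$
For (2), a nonzero graded ideal $J$ is gr-essential, since
$0\ne KJ\subseteq K\cap J$ for each nonzero graded right ideal $K$. For
(3), let $b_1,\dots,b_m$ be the homogeneous components of $b$. Each graded
right ideal $I_j=\{x\in R\mid b_jx\in A\}$ is gr-essential, because a
nonzero graded right ideal $K$ has either $b_jK=0$ or $b_jK\cap A\ne0$.
Hence $I_1\cap\dots\cap I_m$ is gr-essential, and so meets $\C$.

If $c\in\C$, then $cR$ is gr-essential: a nonzero graded right ideal $K$
with $K\cap cR=0$ would give an infinite direct sum
$K\oplus cK\oplus c^2K\oplus\cdots$. Thus (3), with $A=cR$ and $B=R$, is
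the right Ore condition, and Ore's construction yields
$\phi\colon R\to Q$. The ideal $\ker\phi$ is graded, since $\C$ consists of
homogeneous elements, and it misses $\C$, since $0\notin\C$. By (2), it
is zero. So we may regard $R$ as a subring of $Q$. The elements of $\C$
are units of $Q$, and therefore $\C$ is precisely the set of homogeneous
regular elements of $R$.

The grading extends in the usual way, by
$Q_g=\{ac^{-1}\mid c\in\C,\ a\in R_{g\deg c}\}$. Indeed, in an Ore
equation $ad=cb$ with $c,d\in\C$ and $a$ homogeneous, $b$ is homogeneous
too. Hence passing to a common denominator preserves the degrees of
fractions, giving $Q=\bigoplus_gQ_g$, and the identity
$c^{-1}a=bd^{-1}$ gives $Q_gQ_h\subseteq Q_{gh}$.

A nonzero graded ideal of $Q$ meets $R$ in a nonzero graded ideal, and so
contains a unit by (2). Thus $Q$ is gr-simple.

Finally, suppose that $A_1\supsetneq A_2\supsetneq\cdots$ are graded right
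ideals of $Q$. If $A_{i+1}\cap R$ were gr-essential in $A_i\cap R$, then
(3) would give $A_i\cap R\subseteq A_{i+1}$, whence
$A_i=(A_i\cap R)Q\subseteq A_{i+1}$. So each $A_i\cap R$ contains a nonzero
graded right ideal $K_i$ of $R$ with $K_i\cap A_{i+1}=0$. The sum of the
$K_i$ is then direct, a contradiction. Thus $Q$ is gr-artinian.
\qed\enddemo

In particular, the element $c$ of Theorem~3 is regular, which recovers
\cite{\GS, Theorem~4}. Note also that the chain condition on annihilators
served only to choose $v$ in Lemma~2.

\head An Application\endhead

Commutativity of $G$ was used just once, to compute the degree of
$p_iw_iq_i$. A different choice of the $w_i$ therefore gives a short proof
of Kanunnikov's extension of Theorem~1. As in \cite{\Ka}, the adjustment
is to pass to powers.

\proclaim{Theorem 4 (Kanunnikov)} Theorem~1 remains true for any group $G$
such that, for all $g,h\in G$, some positive power of $h$ commutes with
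$g$. \endproclaim

\demo{Proof} In the proof of Theorem~3, write $g_i=\deg p_i$ and
$h_i=\deg z_i$, so that $\deg q_i=h_ig_i^{-1}$. Choose $k\ge1$ such that
every $h_j^k$ commutes with all the $g_i$ and $h_i$. Put
$h=h_1^k\cdots h_n^k$, and take
$$w_i=\Bigl(\prod_{j\ne i}z_j^k\Bigr)z_i^{k-1}.$$
Each $w_i$ still maps $uR$ injectively into itself, and $p_iw_iq_i$ has
degree $g_ihg_i^{-1}=h$. The rest of the proof is unchanged.
\qed\enddemo

By \cite{\Ka, Theorem~2}, the conclusion of Theorem~1 fails for some
gr-prime, right gr-Goldie ring whenever $G$ lies outside this class. The
argument above thus covers every group for which the theorem holds.

\Refs

\ref\no\Am \by S. A. Amitsur \paper Rings of quotients and Morita contexts
\jour J. Algebra \vol 17 \yr 1971 \pages 273--298 \endref

\ref\no\Ba \by D. S. Bazhenov \paper Graded prime Goldie rings
\jour Moscow Univ. Math. Bull. \vol 72 \yr 2017 \pages 70--72 \endref

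\ref\no\GS \by K. R. Goodearl and J. T. Stafford
\paper The graded version of Goldie's Theorem
\jour Contemp. Math. \vol 259 \yr 2000 \pages 237--240
\finalinfo arXiv:math/9905098 \endref

\ref\no\Ka \by A. L. Kanunnikov
\paper Criteria for the validity of Goldie's theorems for graded rings
\jour Algebra i Logika \vol 57 \yr 2018 \pages 547--555
\finalinfo Theorem numbers refer to the preprint arXiv:1606.07031 \endref

\ref\no\KM \by K. Koh and A. C. Mewborn
\paper Prime rings with maximal annihilator and maximal complement right
ideals
\jour Proc. Amer. Math. Soc. \vol 16 \yr 1965 \pages 1073--1076 \endref

\ref\no\La \by T. Y. Lam \book Lectures on Modules and Rings
\bookinfo Graduate Texts in Math. 189 \publ Springer \publaddr New York
\yr 1999 \endref

\ref\no\NV \by C. N\u ast\u asescu and F. Van Oystaeyen
\book Methods of Graded Rings \bookinfo Lecture Notes in Math. 1836
\publ Springer \publaddr Berlin \yr 2004 \endref

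\endRefs

\enddocument
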